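\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gper}{\mathcal{G}_{\rm per}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1}. (#2)}

\begin{document}

\title[A nematic phase in the $J_1$--$J_2$ Ising model]{From stripes to the paramagnet: a nematic phase in the frustrated $J_1$--$J_2$ Ising model}
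\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stripes of the square-lattice $J_1$--$J_2$ Ising model in a magnetic field melt in two steps, through the nematic phase predicted by Guerrero, Stariolo, and Almarza. For all $J_2>J_1/2>0$ and all low temperatures, increasing the field leads through regimes with exactly four, two, and one extremal periodic Gibbs measures. The two intermediate measures are translation invariant but not rotation invariant. We determine the separation of the two thresholds up to absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

Competing interactions often produce stripes, which break both the translations and the rotations of the underlying lattice. These two symmetries need not be restored together. A state in which the stripes have lost their position but still share a direction is called an \emph{Ising nematic}. Such states have been discussed extensively for thin magnetic films \cite{AKPS,CMST}.

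The simplest spin system with striped ground states is the $J_1$--$J_2$ Ising model. Its formal Hamiltonian, for $\sigma\in\{-1,1\}^{\Z^2}$, is
\begin{equation}\label{eq:H}
\mathcal H(\sigma)=-J_1\sum_{|x-y|=1}\sigma_x\sigma_y+J_2\sum_{|x-y|=\sqrt2}\sigma_x\sigma_y-B\sum_x\sigma_x\,,
\end{equation}
where each pair is counted once. We assume throughout that $J_2>J_1/2>0$ and, without loss of generality, $B\ge0$. Below the \emph{saturation field} $B_s:=4J_2-2J_1$ there are four periodic ground states, in which either the rows or the columns alternate in sign. Above $B_s$ the periodic ground state is $\sigma\equiv1$.

At zero field, numerical work points to a single transition, whose nature has long been debated, see for instance \cite{JSGS,Morita}. For nonzero fields, {\sc Guerrero, Stariolo, and Almarza} \cite{GSA} predicted a nematic phase between the stripes and the paramagnet, see also \cite{GS}. Their evidence comes from the cluster variation approximation and from Monte Carlo simulations. To our knowledge, the existence of this phase has not been proved for any value of $J_2/J_1$. Standard Pirogov--Sinai theory treats a fixed field $B\ne B_s$ as the temperature tends to zero, and finds only stripes or the paramagnet. It does not apply at $B_s$, where there are infinitely many periodic ground states.

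Nematic order is rigorously known in several lattice models of elongated molecules. {\sc Heilmann and Lieb} \cite{HL} proved orientational order for interacting dimers. For their first model, the absence of positional order was shown by {\sc Jauslin and Lieb} \cite{JL}, and {\sc He} \cite{He1,He2} treated a larger parameter range and further models. Hard rods were studied in \cite{IVZ,DG,He3}. For hard $2\times2$ squares, {\sc Hadas and Peled} \cite{HP} proved columnar order, in which a translation is broken as well. In all these systems the shape of the particles is prescribed. In \eqref{eq:H} the elongated objects are clusters of minus spins, which can bend, branch, and thicken. For $J_2<J_1$, joining two rods into a bend even lowers the energy.

In this paper we prove the prediction of \cite{GSA} at low temperature, for the whole range $J_2>J_1/2>0$. With $\beta$ the inverse temperature, the relevant parameters are
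\begin{equation}\label{eq:par}
\eps:=e^{-2\beta J_1},\qquad \theta:=e^{-\beta B_s},\qquad m:=2\beta(B-B_s)\,.
\end{equation}
For small $\eps$ and $\theta$ we classify the periodic Gibbs measures in three regimes:
\[
\text{stripes for } m\le -C\eps,\quad \text{nematic for } C\eps\le m\le c\eps^{2/3},\quad \text{paramagnet for } m\ge C\eps^{2/3}.
\]
The scales have a simple heuristic explanation. A straight rod of $k$ minus spins has weight $\eps^2e^{-mk}$, so there are about $\eps^2/m$ rods per site, of length about $1/m$. A rod excludes parallel rods from an area of order $1/m$ and perpendicular rods from an area of order $1/m^2$. These exclusions become important at $m\sim\eps$ and at $m\sim\eps^{2/3}$, respectively.

The proof starts by decomposing every cluster into straight pieces and singular nodes. Each node carries a factor $\eps$, and this makes the sum over all shapes converge for $m\ge C\eps$. Away from the nodes the configuration is a laminate, and we use this to assign a direction to most mesoscopic blocks. (The passage from flat unit cells to laminates, followed by a division into good and bad mesoscopic cubes, is used in a variational setting in \cite[Section 3]{FKZ}.) Following \cite{HP}, as is also done in \cite{He1}, we detect the direction by straight crossings, bound the bad blocks by chessboard estimates \cite{FILS}, and classify the Gibbs measures by disagreement percolation \cite{vdB}. The last step rests on the observation that a bad block stays bad when a cluster is erased. This lets us multiply the estimates for clusters and for blocks, and conclude that the minus spins of two independent samples with the same direction do not percolate even when superimposed.

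Section \ref{sec:setting} contains the setting and the main results, and Section \ref{sec:tools} collects three general tools. In Section \ref{sec:poly} we estimate the clusters and treat the paramagnet. Orientational order is proved in Section \ref{sec:orient}. The nematic and the stripe phase are the subject of Sections \ref{sec:nem} and \ref{sec:stripe}.

\subsection*{Notation}
A \emph{face} is a unit square with vertices in $\Z^2$. Two sites are \emph{$*$-adjacent} if their $\ell^\infty$-distance is one. For $P\subset\Z^2$ we write $|P|$ for its cardinality and $\bar P$ for the union of the closed unit squares centered at its sites. The width and the height of the smallest axis-parallel rectangle containing a compact set $S$ are denoted by $X(S)$ and $Y(S)$. Translation by $x$ is denoted by $\tau_x$, and \emph{the rotation} is the rotation by $\pi/2$ about the origin.

The \emph{hull} of a connected finite union of closed axis-parallel squares is its union with the bounded components of its complement. Hulls of disjoint sets are nested or disjoint. Consequently, if the hulls of pairwise disjoint sets form a locally finite family, every connected subset of their union lies in one hull. The complement of their union is then unbounded and connected, since a path can be led around each maximal hull.

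The letters $c,C$ denote positive absolute constants which may change from line to line. We will fix absolute constants in the order $C_1$, $C_0$, $K$ (large), and $c_0$, $\delta_0$ (small). The constants $c,C$ do not depend on $C_0,K,c_0,\delta_0$, and we write $C_K$ when dependence on $K$ is allowed.

\section{Setting and main results}\label{sec:setting}

\subsection{Face weights}
We identify $\sigma$ with the set $\eta:=\{x\colon\sigma_x=-1\}$ and put $t:=\sqrt\eps$. Distribute \eqref{eq:H} over the faces, giving each face its two diagonals, half of each side, and a quarter of each vertex. Relative to a face with four plus spins, the Boltzmann weight of a face $f$ is
\begin{equation}\label{eq:face}
\omega(f)=e^{-m|\eta\cap f|/4}\,\omega_0(f)\,,
\end{equation}
where $\omega_0$ is given by the following table.
\[
\begin{array}{l|l|c|c}
\eta\cap f&\text{name}&\text{energy}&\omega_0\\ \hline
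\text{no site}&\text{empty}&-2J_1+2J_2-B&1\\
\text{one site}&\text{convex corner}&-B/2&t\\
\text{two adjacent sites}&\text{wall}&-2J_2&1\\
\text{two opposite sites}&\text{diagonal}&2J_1+2J_2&t^4\theta\\
\text{three sites}&\text{concave corner}&B/2&t\theta\\
\text{four sites}&\text{full}&-2J_1+2J_2+B&\theta^2
\end{array}
\]
A wall is \emph{horizontal} if its two minus sites lie in the same row, and \emph{vertical} otherwise. A face which is neither empty nor a wall is a \emph{defect}. The configurations without defects are the unions of nonadjacent rows and the unions of nonadjacent columns; they are all ground states at $B=B_s$. The four \emph{stripe configurations} $G$, given by $G_x=\pm(-1)^{x_1}$ and $G_x=\pm(-1)^{x_2}$, are those in which every face is a wall.

\subsection{Gibbs measures}
Gibbs measures are understood in the Dobrushin--Lanford--Ruelle sense, see \cite{Georgii}. We denote by $\Gper$ the set of Gibbs measures which are invariant under $M\Z^2$ for some $M\in\mathbb N$. This set is nonempty. It is stable under conditioning on a tail event of positive probability that is invariant under some $M'\Z^2$.

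We say that $\mu$ has \emph{exponentially decaying correlations} if there are $A,a>0$ such that
\begin{equation}\label{eq:decay}
|\mu(fg)-\mu(f)\mu(g)|\le A|\Lambda|\,\|f\|_\infty\|g\|_\infty\, e^{-a\dist(\Lambda,\Lambda')}
\end{equation}
whenever $f$ depends on the spins in a finite set $\Lambda$ and $g$ on those in an arbitrary set $\Lambda'$. Such a Gibbs measure is tail trivial, hence extremal.

\subsection{The low-temperature phase diagram}
There exist absolute constants $C_0,c_0,\delta_0>0$ such that the following results hold whenever
\begin{equation}\label{eq:ass}
J_2>J_1/2>0,\qquad B\ge0,\qquad \max\{\eps,\theta\}\le\delta_0\,.
\end{equation}
For given couplings, the last condition only asks that $\beta$ be large. We take $\delta_0$ so small that $C_0\eps<c_0\eps^{2/3}$ and $C_0\eps^{2/3}\le1$.

\begin{theorem}[Three phases]\label{thm:main}
Assume \eqref{eq:ass}.
\begin{itemize}
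\item[(i)] If $m\le-C_0\eps$, then $\Gper$ is the convex hull of four measures $\mu_G$, one for each stripe configuration $G$, and
\[
\mu_G(\sigma_x\ne G_x)\le\frac{C_0\eps}{4\min\{|m|,1\}}\le\frac14\qquad\text{for all }x\in\Z^2.
\]
\item[(ii)] If $C_0\eps\le m\le c_0\eps^{2/3}$, then $\Gper$ is the convex hull of two measures $\mu_{\rm h}$ and $\mu_{\rm v}$. They are invariant under all translations of $\Z^2$, they are exchanged by the rotation, and
\begin{equation}\label{eq:order}
c\,\frac{\eps^2}{m^2}\le\mu_{\rm h}(\sigma_0\sigma_{e_1}-\sigma_0\sigma_{e_2})\le C\,\frac{\eps^2}{m^2}\,.
\end{equation}
\item[(iii)] If $m\ge C_0\eps^{2/3}$, then $\Gper$ consists of one measure.
\end{itemize}
The measures $\mu_G$, $\mu_{\rm h}$, $\mu_{\rm v}$, and the measure in {\rm(iii)} have exponentially decaying correlations.
\end{theorem}

The next result shows that the direction survives while positional order is lost between (i) and (ii).

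\begin{theorem}[Orientational order]\label{thm:orient}
Assume \eqref{eq:ass} and $m\le c_0\eps^{2/3}$. There are disjoint tail events $\bH$ and $\bV$, invariant under some $M\Z^2$ and exchanged by the rotation, such that for every $\mu\in\Gper$
\[
\mu(\bH\cup\bV)=1\qquad\text{and}\qquad\mu(\bH\,\triangle\,\tau_x\bH)=0\quad\text{for all }x\in\Z^2.
\]
\end{theorem}

For fixed $\beta$, let $B_{\rm pos}$ be the infimum of the fields $B\ge0$ at which all measures in $\Gper$ are translation invariant. Define $B_{\rm or}$ in the same way with rotation invariance. The two theorems immediately give the following.

\begin{corollary}[Two-step melting]
If $J_2>J_1/2>0$ and $\max\{\eps,\theta\}\le\delta_0$, then $B_{\rm pos}<B_{\rm or}$, and
\[
|B_{\rm pos}-B_s|\le\frac{C_0}{2\beta}e^{-2\beta J_1},\qquad
\frac{c_0}{2\beta}e^{-4\beta J_1/3}\le B_{\rm or}-B_s\le\frac{C_0}{2\beta}e^{-4\beta J_1/3}.
\]
\end{corollary}

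\begin{remark}[Re-entrance]
Fix $B>B_s$ close to $B_s$. There is a large $\beta$ with $m=C_0\eps$, and there the model is nematic. Case (iii) applies as $\beta\to\infty$, and Dobrushin's uniqueness theorem applies for small $\beta$. Thus, at this field, orientational order appears on heating and then disappears again.
\end{remark}

We do not determine the order of the transitions, nor their number inside the two windows left open by Theorem \ref{thm:main}. Nonperiodic Gibbs measures are not considered.

\section{Chessboard estimates and disagreement percolation}\label{sec:tools}

Let $\PP_N$ be the probability measure on the torus $(\Z/N\Z)^2$ proportional to $\prod_f\omega(f)$, with expectation $\EE_N$ and normalization $Z_N$. We always let $N\to\infty$ along the factorials. The pressure $p(m):=\lim_N N^{-2}\log Z_N$ is nonincreasing in $m$, where $\eps$ and $\theta$ are kept fixed.

A lattice rectangle $R$ of size $a\times b$ generates a tiling by the \emph{cells} $R+(ia,jb)$, $i,j\in\Z$. If an event $A$ depends only on the spins in $R$, we denote by $A^{R'}$ the event on the cell $R'$ obtained by successive reflections in the sides of cells. We set
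\[
z_N(A):=\PP_N\Big(\bigcap_{R'}A^{R'}\Big)^{ab/N^2},\qquad z(A):=\limsup_{N\to\infty}z_N(A)\,,
\]
the intersection running over all cells of the torus. Since the face weights are reflection invariant, $\PP_N$ is reflection positive with respect to the lattice lines. The chessboard estimate \cite{FILS}, see also \cite[Section 5]{Biskup}, states that if $2a$ and $2b$ divide $N$, then for distinct cells $R_1,\dots,R_k$ and events $A_1,\dots,A_k$ on $R$,
\begin{equation}\label{eq:chess}
\PP_N\Big(\bigcap_{j=1}^kA_j^{R_j}\Big)\le\prod_{j=1}^kz_N(A_j)\,.
\end{equation}
Its extension to periodic Gibbs measures was introduced in \cite{HP} for hard squares. We include a proof for our model.

\begin{lemma}[From the torus to the plane]\label{lem:transfer}
Let $\mu\in\Gper$ be invariant under $M\Z^2$.
\begin{itemize}
\item[(i)] For every local function $F$,
\[
\mu(F)\le\liminf_{N\to\infty}\frac{M^2}{N^2}\log\EE_N\exp\Big(\sum_{x\in(M\Z/N\Z)^2}F\circ\tau_x\Big).
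\]
\item[(ii)] Estimate \eqref{eq:chess} holds with $\mu$ and $z$ in place of $\PP_N$ and $z_N$.
\item[(iii)] The mean density $d(\mu)$ of $\eta$ satisfies $(m-m')\,d(\mu)\le p(m')-p(m)$ for all $m'\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Changing the boundary condition of $[0,N)^2$ affects $O(N)$ faces, so the marginal of $\mu$ on this box is at most $e^{O(N)}\PP_N$. The sum in (i) also differs by $O(N)$ from its planar version. Now (i) follows from Jensen's inequality for $\mu$.

For (ii), let $A:=\bigcap_jA_j^{R_j}$. Replace $M$ by a multiple which is divisible by $2a$ and $2b$ and exceeds the diameter of $\bigcup_jR_j$. Expanding the product and using \eqref{eq:chess}, we get for $\kappa>0$
\[
\EE_N\prod_{x\in(M\Z/N\Z)^2}(1+\kappa 1_A\circ\tau_x)\le\Big(1+\kappa\prod_jz_N(A_j)\Big)^{N^2/M^2}.
\]
By (i), $\mu(A)\log(1+\kappa)\le\log(1+\kappa\prod_jz(A_j))$. Divide by $\kappa$ and let $\kappa\to0$. Finally, (iii) is (i) for $F=(m-m')|\eta\cap[0,M)^2|$.
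\end{proof}

The next lemma is an anisotropic summation bound in the spirit of the Koteck\'y--Preiss condition \cite{KP}. Consider a countable family of \emph{objects}. Each is a compact set $S\subset\R^2$, possibly labelled, with a weight $u(S)\ge0$. Suppose that the family is divided into classes, each consisting of distinct translates of one object $S$ by vectors of $\ell\Z^2$, all with the same weight, where $\ell=\ell(S)\le\min\{X(S),Y(S)\}$. A \emph{chain from $S_0$} is a sequence of objects $S_1,\dots,S_n$, $n\ge1$, with $S_{j-1}\cap S_j\ne\emptyset$ for $1\le j\le n$.

\begin{lemma}[Chains]\label{lem:chain}
Suppose that for some $a,b>0$
\begin{equation}\label{eq:Theta}
\Theta:=\frac ba\sum_{\rm classes}\frac{u}{\ell^2}\,e^{a(X+Y)}\Big(1+\frac Yb\Big)^2\le\frac1{128}\,.
\end{equation}
Then, for every unit square $S_0$ and $R\ge0$, the sum of $\prod_ju(S_j)$ over all chains from $S_0$ with $\sum_j\diam S_j\ge R$ is at most $(1+a)(1+1/b)e^{-aR/2}$.
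\end{lemma}

\begin{proof}
Put $g:=(1+aX)(1+Y/b)\ge1$. The number of objects in the class of $S'$ which meet a given set $S$ is at most
\[
4\ell(S')^{-2}\big(X(S)+X(S')\big)\big(Y(S)+Y(S')\big)\le4\ell(S')^{-2}\,\frac ba\,g(S)g(S')\,.
\]
Since $(1+aX)^2\le16e^{aX/2}$, we obtain
\[
\sum_{S'\cap S\ne\emptyset}u(S')\,e^{\frac a2\diam S'}g(S')\le64\,\Theta\,g(S)\le\tfrac12g(S)\,.
\]
Iterate this inequality $n$ times and sum over $n\ge1$.
\end{proof}

The last tool is the argument of {\sc van den Berg} \cite{vdB}.

\begin{lemma}[Disagreement percolation]\label{lem:dis}
Let $\mathcal K$ be a nonempty set of Gibbs measures and let $A,a>0$. Suppose that for independent samples $\eta^1,\eta^2$ of any two, possibly equal, measures in $\mathcal K$, and for all $x$ and $R$, the probability that $x$ is $*$-connected in $\eta^1\triangle\eta^2$ to a site at distance at least $R$ is at most $Ae^{-aR}$. Then $\mathcal K$ consists of one measure, and this measure has exponentially decaying correlations.
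\end{lemma}

\begin{proof}
Let $f$ depend on the spins in a finite set $\Lambda$. The union $\Delta$ of the $*$-components of $\eta^1\triangle\eta^2$ meeting $\Lambda$ is almost surely finite. Exchanging the samples on $\Delta$ interchanges their patterns on every face meeting $\Delta$, and changes no other face. It is therefore a measure-preserving involution. It interchanges $f(\eta^1)$ and $f(\eta^2)$, so the two measures coincide. For $g$ as in \eqref{eq:decay}, it changes the sign of $(f(\eta^1)-f(\eta^2))g(\eta^1)$ unless $\Delta$ meets $\Lambda'$. This gives \eqref{eq:decay} with $2A$ in place of $A$.
\end{proof}

\section{Polymer estimates and the paramagnetic phase}\label{sec:poly}

The \emph{polymers} of $\eta$ are its $*$-components. The weight $w(P)=w_m(P)$ of a finite $*$-connected set $P$, in the plane or on the torus, is the product of the face weights \eqref{eq:face} of the configuration $P$. No face meets two polymers, so the weight of a configuration is the product of the weights of its polymers.

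\begin{definition}[Nodes and links]
A site $x\in\eta$ is \emph{straight} in direction $e_j$ if its $*$-neighbors in $\eta$ are exactly $x\pm e_j$. The other sites of $\eta$ are \emph{singular}, and $s(P)$ denotes the number of singular sites of $P$. The $*$-components of the set of singular sites are the \emph{nodes}, and those of the set of straight sites are the \emph{links}.
\end{definition}

A site of $\eta$ is straight if and only if its four faces are walls. Thus every singular site belongs to a defect, and all minus sites of a defect belong to one node. A link of a finite polymer is a horizontal or vertical segment with a node attached at each end. The only exception is a closed straight line around the torus, which is a polymer by itself. We call a link \emph{proper} if it joins two different nodes. A polymer with singular sites has at most $2s(P)$ links. In the plane, a link which is not proper lies in the bounding rectangle of its node, and hence has at most $s(P)$ sites.

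\begin{lemma}[Corners of a node]\label{lem:node}
Every finite node $D$ of a planar configuration meets a diagonal face or at least two corner faces.
\end{lemma}

\begin{proof}
We have $\sum_f|D\cap f|=4|D|$. A face meeting $D$ is either a defect, in which case $D\cap f=\eta\cap f$, or a wall. A wall contributes an odd term only if it contains an edge from $D$ to a straight site, and each such edge lies in two walls. Hence $D$ meets an even number of corner faces. It remains to find one corner or diagonal face.

If no link is attached to $D$, then $D$ is a finite polymer. Every finite polymer has four convex corners, at the extreme sites of its top and bottom rows. Otherwise, by symmetry, there is $x\in D$ such that $x+e_1$ is straight in direction $e_1$. Then $x\pm e_2\notin\eta$, so no face at $x$ is full. The defect containing $x$ is thus a corner or a diagonal.
\end{proof}

We use the enlarged weights
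\[
W(P):=w(P)\,e^{4s(P)+m|P|/2}\,,
\]
and write $\sum_{[P]}$ for the sum over finite planar polymers up to translation.

\begin{lemma}[Sums over polymers]\label{lem:sum}
There is an absolute constant $C_1\ge2$ such that the following holds for $C_1\eps\le m\le1$.
\begin{itemize}
\item[(i)] The sum of $W(P)$ over finite planar polymers which have exactly one node, and in which a given site is singular, is at most $C\eps^2$.
\item[(ii)] The sum of $W(P)$ over finite planar polymers having a given segment $\lambda$ as a proper link is at most $C\eps^2e^{-m|\lambda|/2}$.
\item[(iii)] $\sum_{[P]}W(P)\le C\eps^2/m$.
\item[(iv)] For large $N$, the sum of $W(P)$ over all polymers on the torus is at most $CN^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We first sum over one node, and then over trees of nodes.

\step{1}{One node} Let $v(D)$ be the product of $\omega_0$ over the faces meeting a node $D$. There are at least $|D|/4$ defects among them, each with $\omega_0\le\delta:=\delta_0^{1/2}$. By Lemma \ref{lem:node},
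\begin{equation}\label{eq:v}
v(D)\le\eps\,\delta^{(|D|/8-2)_+}.
\end{equation}
This also holds on large tori: a node with $|D|<N/2$ lifts to a finite planar node, and otherwise $v(D)\le\delta^{|D|/4}\le\eps\delta^{|D|/8}$.

A \emph{marked node} is a node together with the list of sites and directions in which links leave it, and a distinguished part of that list. These data determine $v(D)$. At most $C^k$ marked nodes with $k$ sites contain a given site $x$. Thus, for $\delta_0$ small,
\begin{equation}\label{eq:nodesum}
\sum_{\text{marked }D\ni x}v(D)\,e^{4|D|}\le C_2\eps
\end{equation}
with an absolute constant $C_2\ge1$. If a finite planar polymer has only one node $D$, its four convex corners all meet $D$. Then $v(D)\le\eps^2\delta^{(|D|/4-4)_+}$, and the same summation gives $C\eps^2$.

A polymer with nodes is determined by its marked nodes, since each link runs straight until it reaches a node. Moreover,
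\begin{equation}\label{eq:Wprod}
W(P)\le\prod_{\text{nodes }D}v(D)e^{4|D|}\prod_{\text{links }\lambda}e^{-m|\lambda|/2}.
\end{equation}
In particular, (i) follows.

\step{2}{Trees of nodes} For (ii), choose a spanning tree containing $\lambda$ in the graph of nodes and links, and drop the other links from \eqref{eq:Wprod}. Explore the tree away from $\lambda$ in a fixed order, distinguishing at each node the links which lead to its children. The two nodes at $\lambda$ contain prescribed sites. Every further node contains a prescribed site once the length of the link leading to it has been chosen. By \eqref{eq:nodesum} and $\sum_{k\ge1}e^{-mk/2}\le2/m$, the polymers with $n\ge2$ nodes contribute at most
\[
(C_2\eps)^2\,e^{-m|\lambda|/2}\,(2C_2\eps/m)^{n-2}.
\]
With $C_1:=4C_2$ this proves (ii). A finite planar polymer has either one node or a proper link, so (iii) follows from (i) and (ii). On the torus, the same exploration started from a node gives the bound $2C_2\eps N^2$, and the closed straight lines contribute at most $2N$. This proves (iv).
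\end{proof}

A polymer on the torus with fewer than $N/2$ sites is a copy of a planar one. For the others, (iv) gives
\begin{equation}\label{eq:wrap}
\sum_{|P|\ge N/2}w(P)e^{4s(P)}\le CN^2e^{-mN/4}\to0\,.
\end{equation}
We call an event \emph{stable} if it is preserved when a finite polymer is erased.

\begin{lemma}[Pressure and erasure]\label{lem:erase}
For $C_1\eps\le m\le1$ we have
\begin{equation}\label{eq:p}
c\,\eps^2/m\le p(m)\le C\eps^2/m\,.
\end{equation}
For $m\ge C_1\eps$ and $\mu\in\Gper$, all polymers are $\mu$-almost surely finite. Moreover, for distinct finite $P_1,\dots,P_n$ and every stable event $A$,
\begin{equation}\label{eq:erase}
\mu\big(\{P_1,\dots,P_n\text{ are polymers of }\eta\}\cap A\big)\le\mu(A)\prod_{j=1}^nw(P_j)\,.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:p} follows from $Z_N\le\exp\sum_Pw(P)$, Lemma \ref{lem:sum}(iii), and \eqref{eq:wrap}. For the lower bound let $k:=\lceil1/m\rceil$, and cut every second row into intervals of $2k$ sites. In each interval place at most one straight rod, avoiding the last site. There are at least $k^2$ possible rods, each of weight at least $e^{-4}\eps^2$. Hence $p(m)\ge(4k)^{-1}\log(1+e^{-4}\eps^2k^2)\ge c\eps^2/m$, since $\eps k\le1$.

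Erasing $P_1,\dots,P_n$ maps the event in \eqref{eq:erase} injectively into $A$ and divides the Gibbs weight by $\prod_jw(P_j)$. This proves \eqref{eq:erase}, also on the torus.

Finally, let $r:=\min\{m,1\}$, so that $w_m\le w_r$. Let $F$ be $r/4$ times the number of sites of $[0,M)^2$ lying in polymers with at least $n$ sites. This is a local function. By \eqref{eq:erase} on the torus and Lemma \ref{lem:sum}(iv) for $r$,
\[
\log\EE_N\exp\Big(\sum_xF\circ\tau_x\Big)\le\sum_{|P|\ge n}w_r(P)e^{r|P|/4}\le CN^2e^{-rn/4}.
\]
Apply Lemma \ref{lem:transfer}(i) and let $n\to\infty$. By periodicity, almost surely no site lies in an infinite polymer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(iii)}]
Let $r:=\min\{m,1\}\ge C_0\eps^{2/3}$. Take as objects the sets $\bar P$ with a label $i\in\{1,2\}$, with $u=w(P)$ and $\ell=1$. For $a=r/16$ and $b=1/r$, Lemma \ref{lem:sum}(iii) and $X,Y\le|P|$ give $\Theta\le C\eps^2/r^3\le C/C_0^3$. Thus \eqref{eq:Theta} holds for $C_0$ large.

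Consider independent samples of two measures in $\Gper$. A $*$-path in $\eta^1\triangle\eta^2\subset\eta^1\cup\eta^2$ from $x$ to distance $R$ yields a chain of distinct labelled polymers whose diameters add up to at least $R$. By \eqref{eq:erase}, a given such chain occurs with probability at most $\prod_ju(S_j)$. Lemmata \ref{lem:chain} and \ref{lem:dis} finish the proof.
\end{proof}

\section{Orientational order}\label{sec:orient}

In this section we assume $-C_0\eps\le m\le c_0\eps^{2/3}$, where $C_0\ge2C_1$. Put
\[
m_*:=\max\{m,C_0\eps\},\qquad p_*:=\frac{\eps^2}{m_*},\qquad\alpha:=\frac{m_*^3}{\eps^2}\le c_0^3\,.
\]
Let $K\ge8$ be an integer to be fixed below. Since $\alpha^{3/4}/m_*\ge m_*^2/\eps^2\ge1$, for $c_0$ small we can choose an integer $h$ and a multiple $L$ of $h$ such that
\begin{equation}\label{eq:scales}
\frac{\alpha^{3/4}}{m_*}\le h\le\frac{2\alpha^{3/4}}{m_*},\qquad\frac1{2Km_*}\le L\le\frac1{Km_*},\qquad L\ge4Kh\,.
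\end{equation}

\begin{definition}[Good and bad blocks]
A \emph{horizontal crossing} of a lattice rectangle is a row of its faces consisting of horizontal walls. A lattice square of side $2L$ is \emph{horizontal} if any $2Kh$ consecutive rows of its faces include a horizontal crossing. Vertical crossings and vertical squares are defined symmetrically. The \emph{blocks} are the closed squares $x+[0,2L]^2$, $x\in L\Z^2$. A block is \emph{bad} if it is neither horizontal nor vertical.
\end{definition}

No face is both a horizontal and a vertical wall. Therefore,
\begin{equation}\label{eq:overlap}
\text{a horizontal and a vertical square share no lattice square of side }2Kh.
\end{equation}
Erasing a polymer makes some faces empty and leaves the others unchanged, so it creates no crossing. Hence the events that a block is bad, or that it is not horizontal, are stable.

\begin{proposition}[Bad blocks are rare]\label{prop:bad}
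For $\mu\in\Gper$ and distinct blocks $Q_1,\dots,Q_k$,
\[
\mu(Q_1,\dots,Q_k\text{ are bad})\le\alpha^{9k}.
\]
\end{proposition}

\begin{proof}
We reduce badness to two model events, bound their chessboard weights, and then sum over the choices.

\step{1}{Two model events} Let $E_0$ be the event that a $2L\times2L$ square has no crossing in either direction. Divide a $2L\times Kh$ rectangle into $K$ horizontal strips of height $h$. Let $E_1$ be the event that the bottom strip has a horizontal crossing and the other $K-1$ strips have none.

Suppose that a block has a horizontal crossing but is not horizontal, and divide it into strips of height $h$. At least $2K-1$ consecutive strips are not crossed. The maximal sequence of uncrossed strips containing them is adjacent to a crossed strip. So a translate of $E_1$, or of its mirror image, occurs in the block. The vertical case is symmetric. Consequently, in a bad block one of at most $1+8L/h\le\alpha^{-1}$ isometric copies of $E_0$ or $E_1$ occurs.

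\step{2}{Chessboard weights} We claim that, for a suitable $K$,
\begin{equation}\label{eq:zE}
z(E_0),\ z(E_1)\le\exp(-c\alpha^{-1/4})\,.
\end{equation}
Let $E\in\{E_0,E_1\}$, and consider a configuration on the torus in which $E^{R'}$ occurs for all cells $R'$. Call a link \emph{long} if it has at least $4L$ sites. The walls along a long link contain a crossing of some cell. For $E_0$, there are thus no long links. For $E_1$, every cell has a horizontal crossing, so there are no long vertical links. Moreover, the row of faces above a long horizontal link lies in one of the strips where a crossing is permitted. In both cases all long links are horizontal and lie in a fixed set of at most $N/K$ rows. We call polymers with this property \emph{admissible}.

Next we replace $m$ by $m_*$. We have $0\le m_*-m\le\min\{2m_*,2C_0^2p_*\}$. The long links contain at most $N^2/K$ sites. Each singular site, and each link which is not long, changes the weight by a factor of at most $e$, because $4L(m_*-m)\le8/K\le1$. A polymer has at most $2s(P)$ such links. Hence the total weight $Z_N(E)$ of the configurations under consideration satisfies
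\[
\log Z_N(E)\le\frac{2C_0^2p_*N^2}{K}+\sum_{P\text{ admissible}}w_{m_*}(P)\,e^{3s(P)}.
\]
By \eqref{eq:wrap} and Lemma \ref{lem:sum}(i),(ii), applied with $m_*$ and summed over the admissible links, the last sum is at most
\[
C\eps^2N^2\Big(1+8L+\frac{2}{Km_*}\Big)+o(1)\le\frac{Cp_*N^2}{K}+o(1)\,.
\]
On the other hand, $p(m)\ge p(m_*)\ge cp_*$ by \eqref{eq:p}. We now fix $K$, depending on $C_0$, so large that $\limsup_NN^{-2}\log(Z_N(E)/Z_N)\le-cp_*/2$. The cells have area at least $2KLh\ge\alpha^{3/4}/m_*^2=\alpha^{-1/4}/p_*$, and \eqref{eq:zE} follows.

\step{3}{Conclusion} Choose one of the events of Step 1 in each of the $k$ blocks. There are at most $\alpha^{-k}$ choices. Call two events on $a\times b$ rectangles equivalent if they differ by a translation in $2a\Z\times2b\Z$. There are $16$ classes for $E_0$, and $8K$ for each of the four orientations of $E_1$, so at most $48K$ in total. Each event is chosen by at most two blocks. Therefore one class contains at least $k/(96K)$ distinct chosen events. Lemma \ref{lem:transfer}(ii) applies to them, and \eqref{eq:zE} bounds the probability in question by
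\[
\Big(\alpha^{-1}\exp\big(-c\alpha^{-1/4}/(96K)\big)\Big)^k.
\]
For $c_0$ small this is at most $\alpha^{9k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orient} for $m\ge-C_0\eps$]
A \emph{bad cluster} is a connected component of the union of the bad blocks. At most $C^k$ connected unions of $k$ blocks have a hull meeting a given unit square. By Proposition \ref{prop:bad}, almost surely all bad clusters are bounded, and the expected number of their hulls which meet a given unit square is at most $C\alpha^9$. In particular, the hulls form a locally finite family. The complement $\Omega(\eta)$ of their union is connected and unbounded.

At a point outside the bad blocks, all blocks containing the point have the same direction. This follows from \eqref{eq:overlap}, because one can pass between these blocks by steps $\pm Le_j$ through blocks containing the point. The direction is locally constant, hence constant on $\Omega(\eta)$.

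Let $\bH$ be the event that the bad clusters are bounded, their hulls are locally finite, and the direction on $\Omega(\eta)$ is horizontal. Define $\bV$ symmetrically. Changing finitely many spins affects only finitely many blocks, so these are tail events. They are disjoint, $L\Z^2$-invariant, exchanged by the rotation, and $\mu(\bH\cup\bV)=1$. Considering the center of a block $Q$, we also see that
\begin{equation}\label{eq:nothor}
\mu(Q\text{ is not horizontal})\le C\alpha^9\qquad\text{if }\mu\in\Gper\text{ and }\mu(\bH)=1\,.
\end{equation}

Suppose that $\mu(\bH\cap\tau_{e_j}\bV)>0$, and condition $\mu$ on this event. By \eqref{eq:nothor} and its rotated and translated version, with positive probability $Q$ is horizontal and $Q+e_j$ is vertical. This contradicts \eqref{eq:overlap}. In the same way $\mu(\bV\cap\tau_{e_j}\bH)=0$. Since $\Gper$ is closed under translations, the last assertion of the theorem follows.
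\end{proof}

\section{The nematic phase}\label{sec:nem}

We now assume $C_0\eps\le m\le c_0\eps^{2/3}$ and keep the notation of Section \ref{sec:orient}, with $m_*=m$. We set $\rho:=\eps^2/m^2$, so that $\rho\le C_0^{-2}$ and $\rho/m=1/\alpha$. Let $\mathcal K:=\{\mu\in\Gper\colon\mu(\bH)=1\}$. This set is nonempty, as one sees by conditioning a periodic Gibbs measure on $\bH$ or $\bV$ and rotating if necessary.

A polymer is \emph{tall} if it has a vertical link with at least $2Kh$ sites. Some block contains the lowest $2Kh$ sites of such a link together with their faces, and this block is not horizontal.

\begin{proposition}[Uniqueness for a given direction]\label{prop:unique}
The set $\mathcal K$ consists of one measure, and this measure has exponentially decaying correlations.
\end{proposition}

\begin{proof}
Let $\eta^1,\eta^2$ be independent samples of two measures in $\mathcal K$. The objects are the blocks and the sets $\bar P$, each with a label $i\in\{1,2\}$. A block with label $i$ is \emph{active} if it is bad for $\eta^i$. A set $\bar P$ with label $i$ is active if $P$ is a polymer of $\eta^i$ and, in case $P$ is tall, $\bar P$ meets a block which is bad for $\eta^i$. We show that the active objects do not percolate, and that the hulls of their components cover both samples.

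\step{1}{Probability of a chain} Let $S_1,\dots,S_n$ be a shortest path between its endpoints in the intersection graph of the active objects. Assign to each tall polymer on the path an active block with the same label which it meets. Assign to each block on the path the block itself. Members of the path with the same assigned block are at graph distance at most two from each other, so there are at most three of them. Thus, if $k$ members are blocks or tall polymers, at least $k/3$ distinct labelled blocks are bad.

Badness is stable. Hence \eqref{eq:erase} and Proposition \ref{prop:bad}, applied to each sample, bound the probability of a given path and assignment by $\alpha^{3k}\prod w(P)$, the product running over the polymers on the path. A set $\bar P$ meets at most $C_K(1+m|P|)^2$ blocks. After summing over the assignments we get the bound $\prod_ju(S_j)$, where
\[
u:=\begin{cases}w(P)&\text{for a polymer which is not tall},\\
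C_K\alpha^3(1+m|P|)^2\,w(P)&\text{for a tall polymer},\\
\alpha^3&\text{for a block}.\end{cases}
\]

\step{2}{Verification of \eqref{eq:Theta}} We take $\ell=1$ for polymers, $\ell=L$ for blocks, and
\[
a:=m/16,\qquad b:=(1+mK^3h^3)^{1/2}.
\]
By \eqref{eq:scales} and $\rho/m=1/\alpha$,
\begin{equation}\label{eq:b}
\alpha^{9/8}\le mb\le C_K,\qquad\rho b\le\rho+C_K\alpha^{1/8}.
\end{equation}

Every row meeting a polymer contains a singular site or a site of a proper vertical link. As there are at most $2s(P)$ links,
\[
Y(\bar P)^2\le9s(P)^2\Big(1+\sum_{\lambda\text{ proper vertical link}}|\lambda|^2\Big).
\]
Lemma \ref{lem:sum}(ii),(iii) therefore give
\[
\sum_{[P]\text{ not tall}}w(P)\,e^{m|P|/2}\,Y(\bar P)^2\le C\frac{\eps^2}m+C\eps^2\sum_{k<2Kh}k^2\le C\frac{\eps^2}m\,b^2.
\]
Using Lemma \ref{lem:sum}(iii) once more, the polymers which are not tall contribute at most $C(b/m)(\eps^2/m)=C\rho b$ to $\Theta$.

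For the other objects we use $1+Y/b\le C_K(1+mY)/(mb)$. By Lemma \ref{lem:sum}(iii), the tall polymers contribute at most
\[
C_K\,\frac bm\,\frac{\alpha^3}{(mb)^2}\,\frac{\eps^2}m=C_K\frac{\alpha^2}{mb}\le C_K\alpha^{7/8}.
\]
By \eqref{eq:scales}, the blocks contribute at most $C_K\alpha^3/(mb)\le C_K\alpha^{15/8}$. Altogether, \eqref{eq:b} yields
\[
\Theta\le C\,C_0^{-2}+C_K\alpha^{1/8}.
\]
The first constant does not depend on $K$. So \eqref{eq:Theta} holds if $C_0$ is large and, $K$ being fixed, $c_0$ is small.

\step{3}{Conclusion} The active objects form a locally finite family. By Step 1 and Lemma \ref{lem:chain}, the probability that a component of their union meets a given unit square and has diameter at least $R$ decays exponentially in $R$. In particular, all components are bounded. If the hull of a component meets a unit square $S_0$, and the component is at distance $j$ from $S_0$, then its diameter is at least $j$. Summing over the unit squares which it may meet, we find $A,a'>0$, depending only on the parameters, such that
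\begin{equation}\label{eq:hull}
\PP(S_0\text{ meets the hull of a component of diameter at least }R)\le Ae^{-a'R}.
\end{equation}
Thus these hulls almost surely form a locally finite family.

We claim that, for every polymer $P$ of $\eta^i$, the set $\bar P$ lies in one of these hulls. This is clear if it is active. Otherwise $P$ is tall and $\bar P$ avoids the bad blocks of $\eta^i$. It meets a block which is not horizontal, and which must then be vertical. As $\eta^i\in\bH$, the connected set $\bar P$ lies in the hull of a bad cluster of $\eta^i$. That cluster consists of active objects, and the claim follows.

Consequently, every $*$-path in $\eta^1\cup\eta^2$ lies in a single hull. By \eqref{eq:hull}, Lemma \ref{lem:dis} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
Let $\mu_{\rm h}$ be the element of $\mathcal K$ and $\mu_{\rm v}$ its image under the rotation. By Theorem \ref{thm:orient}, every translate of $\mu_{\rm h}$ belongs to $\mathcal K$, so $\mu_{\rm h}$ is translation invariant. Conditioning on $\bH$ and $\bV$ shows that every $\mu\in\Gper$ equals $\mu(\bH)\mu_{\rm h}+\mu(\bV)\mu_{\rm v}$. It remains to prove \eqref{eq:order}.

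Apply Lemma \ref{lem:transfer}(iii) and \eqref{eq:p} with $m'=m/2$ and with $m'=\kappa m$, where $\kappa$ is an absolute constant so large that $p(\kappa m)\le p(m)/2$. Both values lie in $[C_1\eps,1]$ for $\delta_0$ small. We get
\begin{equation}\label{eq:dens}
c\rho\le\mu_{\rm h}(0\in\eta)\le C\rho\,.
\end{equation}

Let $E$ be the event that $0\in\eta$ is not straight in direction $e_1$. At most $s(P)+2s(P)^2$ sites of a polymer are singular or lie in links which are not proper. By \eqref{eq:erase} and Lemma \ref{lem:sum}(iii), the origin is such a site with probability at most $C\eps^2/m$. In the remaining case it lies in a proper vertical link $\lambda$. A given $\lambda$ is a proper link with probability at most $C\eps^2e^{-m|\lambda|/2}$. If $|\lambda|\ge2Kh$, a block determined by $\lambda$ fails to be horizontal. This event is stable, so \eqref{eq:erase} and \eqref{eq:nothor} give an additional factor $C\alpha^9$. Summing over $\lambda\ni0$,
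\[
\mu_{\rm h}(E)\le C\Big(\frac{\eps^2}m+\eps^2K^2h^2+\alpha^9\frac{\eps^2}{m^2}\Big)\le C_K\,\rho\,(m+\alpha^{3/2})\,.
\]
By translation invariance,
\[
\mu_{\rm h}(\sigma_0\sigma_{e_1}-\sigma_0\sigma_{e_2})=4\mu_{\rm h}(0,e_1\in\eta)-4\mu_{\rm h}(0,e_2\in\eta)\,.
\]
This lies between $4\mu_{\rm h}(0\in\eta)-8\mu_{\rm h}(E)$ and $4\mu_{\rm h}(0\in\eta)$. For $c_0$ small, \eqref{eq:order} follows from \eqref{eq:dens}.
\end{proof}

\section{The stripe phase}\label{sec:stripe}

Finally, let $m\le-C_0\eps$ and $\nu:=\min\{|m|/2,1\}\ge C_0\eps/2$. Reflecting the pattern of one face over the torus produces a single configuration, and a stripe configuration shows that $Z_N\ge e^{-mN^2/2}$. By Lemma \ref{lem:transfer}(ii), the probability under $\mu\in\Gper$ that distinct faces have prescribed patterns is thus at most the product of the numbers $e^{m/2}\omega(f)$. Since $B\ge0$ means $e^{-m}\le\theta^{-2}$, these numbers are at most
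\begin{equation}\label{eq:norm}
e^{-\nu}\ \text{(empty)},\qquad\theta\ \text{(full)},\qquad t\ \text{(corner or diagonal)}.
\end{equation}

Let $G$ be a stripe configuration; by symmetry we assume that its rows are constant. A \emph{$G$-border} is an oriented self-avoiding lattice path or circuit such that the face to the left of each edge agrees with $G$, and the face to the right does not. The horizontal piece between two consecutive vertical edges is a \emph{run}; it may have length zero. Consecutive runs lie in rows on which $G$ has opposite signs. For a run $I$ with $|I|$ edges, put $\nu_I:=\nu$ on a plus row and $\nu_I:=1$ on a minus row. If $\gamma$ has $n(\gamma)$ vertical edges, we set
\[
u(\gamma):=(3t)^{n(\gamma)}\prod_{\text{runs }I}4e^{1-\nu_I|I|/2}.
\]

\begin{lemma}[Borders]\label{lem:border}
Let $\mu\in\Gper$.
\begin{itemize}
\item[(i)] Finite paths or circuits $\gamma_1,\dots,\gamma_k$ with disjoint sets of right faces are all $G$-borders with probability at most $\prod_ju(\gamma_j)$.
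\item[(ii)] Summing over circuits up to the translations preserving $G$, and writing $|\gamma|$ for the length, we have $\sum_{[\gamma]}u(\gamma)\,e^{\nu|\gamma|/4+n(\gamma)}\le C\eps$.
\item[(iii)] Almost surely there is no infinite $G$-border.
\end{itemize}
\end{lemma}

\begin{proof}
(i) All sites of a border agree with $G$, so no right face has two opposite sides on it. Hence the right faces of the vertical edges are distinct. Each has three possible patterns, all of them corners or diagonals, of total weight at most $3t$.

For a run with $|I|\ge3$, discard the first and the last right face. Each of the remaining $j:=|I|-2$ faces has only one side on the border, so it is not counted elsewhere. Call a site on the far side of these faces \emph{exceptional} if its spin differs from the spin on the run. No two consecutive sites are exceptional, since the face between them would agree with $G$. By \eqref{eq:norm} and $\theta\le e^{-1}$, a face without exceptional site has weight at most $e^{-\nu_I}$. The other faces are corners, of weight at most $t\le et\,e^{-\nu_I}$. Each exceptional site, other than the two extreme ones, accounts for two corners. The sum over the patterns is therefore at most
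\[
4e^{-\nu_Ij}(1+e^2\eps)^j\le4e^{-\nu_Ij/2}=4e^{1-\nu_I|I|/2}
\]
for $C_0$ large. For $|I|\le2$ the last expression exceeds one. Multiplying these bounds proves (i).

(ii) A circuit has an even number $n\ge2$ of vertical edges, and $n/2$ of its runs lie on plus rows. Each vertical edge contributes at most $Ct$ to the sum. Summing over the signed length of a run contributes at most $C/\nu$ on a plus row and at most $C$ on a minus row. The length of one run on a plus row is determined by the fact that the circuit closes. Thus the sum is at most
\[
\sum_{n\ge2\text{ even}}(Ct)^n\nu^{1-n/2}=\nu\sum_{k\ge1}(C^2\eps/\nu)^k,
\]
which is of order $\eps$ for $C_0$ large.

(iii) The estimate for runs applies to any horizontal piece of a border, and excludes infinite horizontal pieces. By the same summation as in (ii), a border with $n$ vertical edges starts with a given vertical edge with probability at most $(C\eps/\nu)^{n/2}$. This tends to zero.
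\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)} and of Theorem \ref{thm:orient} for $m<-C_0\eps$]
A \emph{domain} is a maximal set of walls connected through common sides. All faces of a domain agree with the same stripe configuration $G$.

\step{1}{Boundaries of domains} Let $D$ be a domain, and let $D'$ be a component of the remaining faces, again with respect to common sides. Both $D'$ and its complement are connected in this sense. By the Jordan curve theorem, they cannot alternate around a vertex. Their common boundary therefore consists of disjoint self-avoiding circuits and infinite paths, and these are $G$-borders when oriented with $D$ on the left. By Lemma \ref{lem:border}(iii) and connectedness, the boundary is almost surely a single circuit.

In particular, every finite domain is enclosed by a border. If $D$ is infinite, every $D'$ is the interior of a border. In this case we call the closed regions $D'$ the \emph{holes}, and $D$ is the only infinite domain. By Lemma \ref{lem:border}(i),(ii), a given face is enclosed by some border with probability at most
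\begin{equation}\label{eq:encl}
4\sum_{[\gamma]}u(\gamma)\,|\gamma|\,n(\gamma)\le C\eps/\nu\,.
\end{equation}

\step{2}{An infinite domain exists} Let $\mu\in\Gper$. We have $p(m)\ge|m|/2$, and $p(C_1\eps)\le C\eps$ by \eqref{eq:p}. For $C_0$ large, Lemma \ref{lem:transfer}(iii) gives
\[
d(\mu)\ge\frac{|m|/2-C\eps}{|m|+C_1\eps}\ge\frac14\,.
\]
So some face is nonempty with probability at least $1/4$. By \eqref{eq:norm}, it is a wall with probability at least $1/4-10t-\theta\ge1/5$. In view of \eqref{eq:encl}, an infinite domain exists with positive probability.

The event $A_G$ that there is an infinite domain agreeing with $G$ is a $2\Z^2$-invariant tail event. If the complement of $\bigcup_GA_G$ had positive probability, conditioning on it would contradict what we have just proved. Thus exactly one of the four events $A_G$ occurs almost surely. Theorem \ref{thm:orient} follows, with $\bH$ the event that there is an infinite domain of horizontal walls and none of vertical walls, and $\bV$ its rotation.

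\step{3}{Classification} By Step 2 and symmetry, each set $\mathcal K_G:=\{\mu\in\Gper\colon\mu(A_G)=1\}$ is nonempty, and every $\mu\in\Gper$ is a mixture of elements of these four sets. Let $\eta^1,\eta^2$ be independent samples of two measures in $\mathcal K_G$. If a site disagrees with $G$ in one sample, its four faces lie in one hole of that sample. A $*$-path in $\eta^1\triangle\eta^2$ from $x$ to distance $R$ therefore yields a chain of distinct labelled holes whose diameters add up to at least $R$.

The boundaries of distinct holes of one sample have disjoint sets of right faces. By Lemma \ref{lem:border}(i), a given chain occurs with probability at most $\prod_ju(\gamma_j)$. We have $X+Y\le|\gamma|/2$ and $Y\le n(\gamma)/2$. With $\ell=1$, $a=\nu/2$, and $b=1$, Lemma \ref{lem:border}(ii) gives $\Theta\le C\eps/\nu$. Hence \eqref{eq:Theta} holds for $C_0$ large. By Lemmata \ref{lem:chain} and \ref{lem:dis}, $\mathcal K_G$ consists of one measure $\mu_G$, which has exponentially decaying correlations. Finally, \eqref{eq:encl} gives $\mu_G(\sigma_x\ne G_x)\le C\eps/\nu$, and this implies the asserted bound for $C_0$ large.
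\end{proof}

\end{document}
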